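# The Revelation Gap for Pricing from Samples without Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller holds hidden samples from a buyer's value distribution, and the buyer knows the distribution. The *revelation gap* is the factor by which the best prior-independent mechanism outperforms the best truthful one. Feng, Hartline and Li (STOC 2021) asked for a superconstant gap achieved by a simple mechanism. They conjectured that the single-sample model without regularity might provide one.

We show that it does. If the second moment is at most $H$ times the squared mean, the gap is $\Theta(H/\log H)$, and a one-bid mechanism attains this order. For a second irregular class we find a mechanism that is asymptotically optimal among all mechanisms, including the leading constant. For distributions with at most two support points the gap is infinite. In contrast, for values in $[1,H]$ the one-sample gap is at most $4+o(1)$. In that setting, two samples and rebates recover almost the full optimal revenue, while neither helps by more than a constant factor alone.

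## 1. Introduction

The revelation principle fails in prior-independent mechanism design, because an agent's strategy can depend on a prior that the designer does not know. Feng and Hartline [FH18] introduced the revelation gap to measure this failure. Feng, Hartline and Li [FHL21] proved the first nontrivial gap for revenue and posed the following problem:

> "one interesting open question left is to identify a superconstant revelation gap in a canonical model where simple non-truthful mechanisms are sufficient to beat the optimal prior-independent truthful mechanisms, and we conjecture that the single-agent with single-sample access model without any regularity assumption on distributions might be a good candidate to answer this question."

### 1.1 Previous results

In the single-sample model the best known bounds are as follows.

- **Truthful mechanisms.** Scale-invariant truthful mechanisms guarantee at most $1/1.957$ of the optimal revenue for regular distributions. For monotone hazard rate (MHR) distributions they guarantee at most $1/1.543$ [ABB22, FHL21].
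- **Non-truthful mechanisms.** The sample-bid mechanism guarantees $1/1.835$ and $1/1.296$ on these two classes [FHL21]. Tang, Tao and Wang [TTW26a] raised the MHR guarantee to $0.791$. The resulting gaps are about $1.07$ and $1.22$.
- **Impossibility.** No mechanism guarantees more than $1/1.073$, even for uniform distributions [FHL21]. The stronger bounds in [TTW26a] apply only to mechanisms in which a participating buyer surely gets the item.

Large gaps are known in other models. Hartline's survey [Har26] exhibits an infinite gap for gains from trade in bilateral exchange. With several bidders, mechanisms that elicit beliefs about rivals can implement the optimal auction [CR05], but [FHL21] set these aside as complicated. To our knowledge, no superconstant gap was known for pricing from samples.

### 1.2 New results

For a class $\mathcal F$ of distributions, let $\mathsf A_k(\mathcal F)$ be the supremum, over mechanisms with $k$ samples and nonnegative payments, of the worst-case fraction of optimal revenue obtained. Define $\mathsf T_k(\mathcal F)$ in the same way for truthful mechanisms, and $\mathsf A_k^{\pm}(\mathcal F)$ for mechanisms that may pay rebates. The revelation gap of [FHL21] is $\mathsf A_1/\mathsf T_1$.

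On the class of all distributions both $\mathsf A_1$ and $\mathsf T_1$ are zero, by Theorem 4(b) below. Some quantitative restriction must therefore replace regularity. Write $\mu$ for the mean and $\mathrm{OPT}$ for the optimal revenue. We consider four classes:

- $\mathcal V_H$: distributions with $\mathbb E[v^2]\le H\mu^2$, that is, with coefficient of variation at most $\sqrt{H-1}$.
- $\mathcal C_{H,\kappa}$: distributions with $\mu\le\kappa\,\mathrm{OPT}$ for which some monopoly price sells with probability at least $1/H$. MHR distributions satisfy both conditions with $H=\kappa=e$.
- $\mathcal D_n$: distributions on $[1,\infty)$ with at most $n$ support points.
- $\mathcal B_H$: all distributions on $[1,H]$.

All asymptotics are as $H\to\infty$. The first theorem answers the question of [FHL21] in the model they proposed.

**Theorem 1 (superconstant gap).** For $H\ge2$,
$$
\frac1{4H}\le \mathsf T_1(\mathcal V_H)\le\frac2H,
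\qquad
\frac1{2\ln(4H)}\le \mathsf A_1(\mathcal V_H)\le\frac{4+o(1)}{\ln H}.
$$
Hence the revelation gap is $\Theta(H/\log H)$.

**Theorem 2 (an asymptotically optimal mechanism).** For every fixed $\kappa>1$,
$$
\mathsf A_1(\mathcal C_{H,\kappa})=\frac{1+\ln\frac{\kappa}{\kappa-1}+o(1)}{\ln H},
\qquad\text{while}\qquad
\frac1{2H}\le\mathsf T_1(\mathcal C_{H,\kappa})\le\frac1H .
$$

**Theorem 3 (infinite gap).** For every $n\ge2$, $\mathsf T_1(\mathcal D_n)=0$ and $\mathsf A_1(\mathcal D_n)\ge1/n$.

The last theorem shows that the conjectured separation fails for bounded support, and identifies what restores it.

**Theorem 4 (bounded support).** Fix $k\ge1$.

- **(a)** $\mathsf T_k(\mathcal B_H)=(1+o(1))/\ln H$.
- **(b)** Both $\mathsf A_k(\mathcal B_H)$ and $\mathsf A_1^\pm(\mathcal B_H)$ lie between $(1.8-o(1))/\ln H$ and $(4+o(1))/\ln H$.
- **(c)** $\mathsf A_2^\pm(\mathcal B_H)=1$ for every $H$.

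No upper bound in this paper assumes scale invariance. The upper bounds on $\mathsf A$ allow arbitrary messages, lotteries and sample-dependent allocations.

### 1.3 Techniques and credit

Our starting point is the key idea of [TTW26a]. A buyer who knows the distribution evaluates a charge on a hidden sample by its expectation. The seller can therefore price by a statistic he does not know, and can leave the choice of the charge's parameters to the buyer.

That paper uses the idea to implement a single price under regularity. We use it to implement a whole menu of lotteries.

- Theorem 1 implements a logarithmic lottery scaled by the unknown mean. Lotteries of this kind were used for a known mean in [CFK+18, GPT23].
- Theorem 2 adds a deductible, adapted from the superquantile transfer of [TTW26a].
- The matching upper bound uses a self-similar distribution whose tail is a mixture of its own rescalings. This is our main technical contribution.

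Other borrowed ideas are credited where they appear.

## 2. Model and standard facts

The buyer's value $v$ and the samples $\mathbf s=(s_1,\dots,s_k)$ are independent draws from a distribution $F$ on $[0,\infty)$ with mean $0<\mu<\infty$. Atoms are allowed. Put $S(z)=\Pr[v\ge z]$ and $\mathrm{OPT}(F)=\max_z zS(z)\le\mu$. A maximizer is a *monopoly price*. We write $\delta_s$ for the point mass at $s$.

A mechanism has a standard Borel message space, a Borel allocation rule $x(m,\mathbf s)\in[0,1]$ and a Borel payment rule $p(m,\mathbf s)\ge0$. The buyer may always opt out, receiving and paying nothing. A mechanism *with rebates* may use real-valued payments, provided they are integrable under every distribution in the class.

As in [FHL21], the buyer is risk neutral, knows $(v,F)$ and does not see $\mathbf s$. Her utility is
$$
U_F(v)=\sup_m\ \mathbb E_{\mathbf s}\big[v\,x(m,\mathbf s)-p(m,\mathbf s)\big].
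$$
For $F$ in the class, best responses must exist, and $\mathrm{Rev}(F)$ is the expected payment under a measurable choice of them. The mechanism *guarantees* $\Gamma$ if $\mathrm{Rev}(F)\ge\Gamma\,\mathrm{OPT}(F)$ throughout the class. Our non-truthful mechanisms achieve their guarantees under every tie-breaking rule, and our upper bounds hold under every tie-breaking rule.

We will integrate $U_F(v)$ over parameters of $F$. This is legitimate because a supremum of a Borel function over a standard Borel coordinate is universally measurable.

A mechanism is *truthful* if reporting $v$ is optimal for every realization of $\mathbf s$. It is evaluated under truthful reports. For $k=1$ this is equivalent to truthful reporting being a best response under every $F$. Rebates do not help a truthful mechanism, since one can subtract $p(0,\mathbf s)\le0$ from all payments.

Once the law of $\mathbf s$ is fixed, the buyer faces a menu of pairs (allocation probability, expected payment). Let $(X(v),P(v))$ be her choice and $U(v)$ her utility. We use three standard facts.

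- **(F1)** $X$ and $P$ are nondecreasing, and $P(v)\le v$. The function $U$ is convex with $U'=X$ almost everywhere. Hence $P(v)=v^2\,(U(v)/v)'$ almost everywhere.
- **(F2)** For every finite measure $\nu$ on values, $\int P\,d\nu\le\sup_z z\,\nu[z,\infty)$. This is the optimality of posted prices [Mye81].
- **(F3)** If $P\ge0$, then $P(v)/v\to0$ as $v\to\infty$. Indeed, $P(v)\le P(v_0)+v\,(X(v)-X(v_0))$ for every $v_0$, and $X$ converges.

The next lemma quantifies the familiar fact that samples miss rare types (see, for example, [CR14]).

**Lemma 5.** Consider a truthful $k$-sample mechanism with nonnegative payments. Let $F=(1-q)G+qG'$ and $P_G(v)=\mathbb E_{\mathbf s\sim G^k}\,p(v,\mathbf s)$. Then
$$
\frac{\mathrm{Rev}(F)}{\mathrm{OPT}(F)}\le
\frac{\mathrm{OPT}(G)}{q\,\mathrm{OPT}(G')}+\frac{\int P_G\,dG'}{\mathrm{OPT}(G')}+kq. \tag{1}
$$
Now fix $G$ and $q$, and let $G'$ be the law of $zY$ for a fixed positive integrable random variable $Y$. Then the right side of (1) tends to $kq$ as $z\to\infty$.

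*Proof.* Condition on the component from which each draw comes.

- If $v$ comes from $G$, the conditional revenue is at most $\mathrm{OPT}(G)$ by (F2).
- The event that $v$ comes from $G'$ and all samples come from $G$ contributes at most $q\int P_G\,dG'$.
- The remaining event has probability at most $kq^2$. Its conditional revenue is at most $\mathrm{OPT}(G')$ by (F2).

Dividing by $\mathrm{OPT}(F)\ge q\,\mathrm{OPT}(G')$ gives (1). For the limit, $\mathrm{OPT}(G')$ is proportional to $z$, while $\mathbb E\,P_G(zY)=o(z)$ by (F3) and dominated convergence. ∎

We also record the revenue of posting the sample as a price:
$$
\mathbb E\big[s\,\mathbf 1\{v\ge s\}\big]\ \ge\ \tfrac12\,\mathbb E\min(v,s)=\tfrac12\int_0^\infty S(y)^2\,dy. \tag{2}
$$

## 3. A superconstant gap

> **Hidden-sample lottery.** Let $\Lambda=\ln(4H)$. The buyer bids $b\in[0,4H-1]$. She receives the item with probability $\ln(1+b)/\Lambda$ and pays $bs/(4\Lambda)$, where $s$ is the sample.

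*Proof of Theorem 1.* Since $\min(v,c)\ge v-v^2/(4c)$ for $c>0$, every $F\in\mathcal V_H$ satisfies
$$
\int_0^{H\mu}S(y)\,dy=\mathbb E\min(v,H\mu)\ge\tfrac34\mu. \tag{3}
$$

**Lower bound on $\mathsf A_1$.** The buyer maximizes $v\ln(1+b)-b\mu/4$. At her unique optimum, $1+b$ is the point of $[1,4H]$ closest to $4v/\mu$. Her expected payment is therefore
$$
\frac1\Lambda\Big(\min(v,H\mu)-\frac\mu4\Big)^+ .
$$
By (3), the revenue is at least $\mu/(2\Lambda)\ge\mathrm{OPT}/(2\Lambda)$.

**Upper bound on $\mathsf T_1$.** Let $q=2/H$, and let $G$ and $G'$ be exponential with means $1$ and $z\ge1$. The mixture $F=(1-q)G+qG'$ lies in $\mathcal V_H$, because
$$
\mathbb E[v^2]=2(1-q+qz^2)\le\frac2q\,(1-q+qz)^2=H\mu^2 .
$$
Lemma 5 with $z\to\infty$ gives $\mathsf T_1\le2/H$.

**Lower bound on $\mathsf T_1$.** By (2), (3) and Cauchy–Schwarz, posting the sample earns at least $(3\mu/4)^2/(2H\mu)\ge\mu/(4H)$.

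**Upper bound on $\mathsf A_1$.** On $[1,H]$ we have $\mathbb E[v^2]\le H\mu\le H\mu^2$. So $\mathcal B_H\subseteq\mathcal V_H$, and the bound follows from Theorem 4(b), proved in Section 6.2. ∎

The $\Omega(H/\log H)$ separation does not rely on atoms. The bound on $\mathsf T_1$ uses truthfulness only under the smooth beliefs $F$, $G$ and $G'$. The separation therefore also holds under the positive-density convention of [FHL21].

The same mechanism gives a gap for auctions without samples.

**Corollary 6.** Consider two bidders with i.i.d. values from $F\in\mathcal V_H$. Every dominant-strategy truthful, ex post individually rational auction guarantees at most $4/H$ of the optimal auction's revenue. An auction in which each bidder submits two numbers guarantees $1/(8\ln(4H))$ in every equilibrium in undominated strategies.

*Proof.* In a truthful auction, each bidder faces a truthful one-sample mechanism whose sample is her rival's value. The optimal auction earns at least $\mathrm{OPT}(F)$. The mixtures above then give the bound $4/H$.

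For the second claim, bidder $i$ submits $(c_i,b_i)$. With probability $1/2$, run a second-price auction on $c_1,c_2$. Otherwise choose $i$ uniformly and run the hidden-sample lottery with bid $b_i$ and sample $c_{3-i}$.

The report $c_i$ affects bidder $i$ only in the second-price auction, so $c_i=v_i$ is weakly dominant. She then chooses $b_i$ as in Theorem 1. The revenue is at least $\mu/(4\Lambda)$, and no auction earns more than $2\mu$. ∎

## 4. An asymptotically optimal mechanism

This section proves Theorem 2. The truthful bounds are immediate. If $z$ is a monopoly price with $S(z)\ge1/H$, then (2) is at least $zS(z)^2/2\ge\mathrm{OPT}/(2H)$. Lemma 5 with $G=\delta_0$, $G'=\delta_z$ and $q=1/H$ gives the upper bound $1/H$.

### 4.1 The mechanism

> **Deductible lottery.** The parameters are $H,K\ge1$, $\eta\in(0,1]$ and $\omega>0$. Let $\Lambda=\ln(6KH/\eta)$. A participating buyer chooses a bid $b\in[\frac1{6K},\frac H\eta]$ and a deductible $d\ge0$. She receives the item with probability $\ln(6Kb)/\Lambda$ and pays
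> $$\frac1\Lambda\Big(\omega d+b\big((s-d)^++\eta s\big)\Big).$$

Best responses exist, because utility is continuous in $(b,d)$ and negative for large $d$.

**Lemma 7.**

1. Every type $v\in[\mu/K,H\mu]$ participates and pays at least $v/\Lambda$ in expectation.
2. Let $z\in[\mu/K,H\mu]$ be a monopoly price, and put $\lambda=(1+\eta)\mu/\mathrm{OPT}-1>0$. If $\omega<\ln(1+1/\lambda)$, then every type $v\in[z,H\mu]$ pays at least $(v+\omega z)/\Lambda$ in expectation.

*Proof.* Let $\pi(d)=\mathbb E(s-d)^++\eta\mu$, so that $\eta\mu\le\pi(d)\le2\mu$. The buyer's utility, multiplied by $\Lambda$, is
$$
v\ln(6Kb)-b\,\pi(d)-\omega d .
$$
For fixed $d$, the unique maximizer over $b>0$ is $b=v/\pi(d)$. This lies in $[\frac1{2K},\frac H\eta]$, so it is feasible. At $d=0$ the resulting value is at least $v(\ln3-1)>0$. Hence the buyer participates and pays $(v+\omega d)/\Lambda$, where her deductible $d$ minimizes
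$$
v\ln\pi(d)+\omega d. \tag{4}
$$
This proves part 1.

For part 2, let $q=S(z)$. Since $\mathbb E\min(s,z)\ge zq$,
$$
\pi(z)\le(1+\eta)\mu-zq=\lambda zq .
$$
For $d<z$ we have $\pi(d)-\pi(z)=\int_d^zS\ge(z-d)q$. Using $v\ge z$ and the concavity of the logarithm,
$$
v\ln\frac{\pi(d)}{\pi(z)}
\ \ge\ z\ln\Big(1+\frac{1-d/z}{\lambda}\Big)
\ \ge\ (z-d)\ln\Big(1+\frac1\lambda\Big)
\ >\ \omega(z-d).
$$
So no $d<z$ minimizes (4). ∎

To prove the lower bound in Theorem 2, take
$$
K=\kappa,\qquad \eta=\frac1{\ln H},\qquad \omega=\ln\Big(1+\frac1{\kappa-1+2\eta\kappa}\Big).
$$
Let $F\in\mathcal C_{H,\kappa}$, and let $z$ be a monopoly price with $S(z)\ge1/H$. Then
$$
\mu/\kappa\le\mathrm{OPT}\le z\le H\,\mathrm{OPT}\le H\mu
\qquad\text{and}\qquad
\lambda\le\kappa-1+\eta\kappa .
$$
By Lemma 7, type $z$ pays at least $(1+\omega)z/\Lambda$. By (F1), so does every higher type. Therefore
$$
\frac{\mathrm{Rev}(F)}{\mathrm{OPT}(F)}\ge\frac{1+\omega}{\Lambda}=\frac{1+\ln\frac\kappa{\kappa-1}-o(1)}{\ln H}.
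$$

### 4.2 No mechanism does better

Suppose a one-sample mechanism guarantees $\Gamma>0$ on $\mathcal C_{H,\kappa}$, where $H\ge e^4$. We show that
$$
\Gamma\le\frac{1+\ln\frac\kappa{\kappa-1}+8/\ln H}{\ln(H/\ln H)}. \tag{5}
$$
We will split the payment of one type into two parts and bound each part by a difference of utilities. These differences telescope when averaged.

**Step 1: self-similar distributions.** Put $\rho=1-1/\kappa$ and fix $B\ge e^\kappa$. Let $r,r_1,r_2,\dots$ be i.i.d., with $\ln r$ uniform on $[\ln B,2\ln B]$. Put $\Pi_0=1$ and $\Pi_j=r_1\cdots r_j$. For $t>0$ define the measure
$$
\nu_t=\sum_{j\ge0}\rho^j\,\mathbb E\big[\Pi_j^{-1}\,\delta_{t\Pi_j}\big].
$$
Its total mass $M$ does not depend on $t$, and $1\le M\le\sum_jB^{-j}\le2$. Its first moment is $t\sum_j\rho^j=\kappa t$. Splitting off the first factor of each product gives
$$
\nu_t=\delta_t+\rho\,\mathbb E\big[r^{-1}\nu_{rt}\big]. \tag{6}
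$$
For $j\ge1$, the density of $\ln\Pi_j$ is at most $1/\ln B$. Hence for every $z>0$,
$$
z\,(\nu_t-\delta_t)[z,\infty)
=t\sum_{j\ge1}\rho^j\,\mathbb E\Big[\frac{z}{t\Pi_j}\,\mathbf 1\{t\Pi_j\ge z\}\Big]
\le\frac{\kappa t}{\ln B}\le t. \tag{7}
$$

For $0<q\le1/4$ let
$$
F_{t,q}=q\,\nu_t+(1-qM)\,\delta_0 .
$$
Price $t$ earns $qMt\ge qt$. Lower prices earn less, and higher prices earn at most $qt$ by (7). So $t$ is a monopoly price, and it sells with probability at least $q$. The mean is $\kappa qt\le\kappa\,\mathrm{OPT}$. Thus $F_{t,q}\in\mathcal C_{H,\kappa}$ whenever $q\ge1/H$.

For all $t>0$ and $0<q\le1/4$, define the normalized utility
$$
u(t,q)=U_{F_{t,q}}(t)/t\in[0,1].
$$

**Step 2: splitting the payment.** Fix $t>0$ and $q\in[1/H,1/4]$. Let $m$ be the message sent by type $t$ under $F_{t,q}$, and let $X$ be its allocation probability. Its expected payment is $t(a+y)$, where
$$
a=\frac{(1-qM)\,p(m,0)}{t},
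\qquad
y=\frac qt\int p(m,s)\,d\nu_t(s).
$$
Then $u(t,q)=X-a-y$ and $0\le a,y\le1$. Since $qM\le2q\le\frac12$,
$$
(1-qM)\,x(m,0)\ge X-2q,
\qquad
\frac{p(m,0)}t\le\min(2,\ a+4q). \tag{8}
$$
Type $0$ pays nothing. By (F2) and (7), the types above $t$ contribute at most $q\kappa t/\ln B$ to the revenue. Since $\mathrm{OPT}\ge qt$,
$$
\Gamma\le a+y+\frac{\kappa}{\ln B}. \tag{9}
$$

**Step 3: bounding $a$.** Let type $rt$, with belief $F_{rt,\rho q}$, send the message $m$. This belief puts mass at least $1-qM$ on $0$, so by (8) she gets the item with probability at least $X-2q$. Her expected payment, divided by her value, is at most
$$
\frac{p(m,0)}{rt}+\frac{\rho q}{rt}\int p(m,s)\,d\nu_{rt}(s).
$$
The first term is at most $2/B$. By (6) and $p(m,t)\ge0$, the expectation of the second term over $r$ is at most $y$. So $\mathbb E_r\,u(rt,\rho q)\ge X-2q-2/B-y$, which rearranges to
$$
a\le\mathbb E_r\,u(rt,\rho q)-u(t,q)+2q+\frac2B. \tag{10}
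$$

**Step 4: bounding $y$.** Fix $\varepsilon\in(0,1)$. Let type $t$ send $m$ under the belief
$$
F_{t,(1-\varepsilon)q}=(1-\varepsilon)F_{t,q}+\varepsilon\delta_0 .
$$
By (8), $x(m,0)-p(m,0)/t\ge X-a-6q=u(t,q)+y-6q$. Her normalized utility from $m$ is therefore at least $u(t,q)+\varepsilon(y-6q)$. Hence
$$
y\le\frac{u(t,(1-\varepsilon)q)-u(t,q)}{\varepsilon}+6q. \tag{11}
$$

**Step 5: averaging.** Draw $\ln t$ uniformly from $[0,N]$. Independently draw $\ln q$ uniformly from $[-\ln H,-\ln\ln H]$, an interval of length $\ell=\ln(H/\ln H)$. Then $q\in[1/H,1/4]$ and $\mathbb E\,q\le1/(\ell\ln H)$.

Translating an interval of length $\ell$ by $c$ changes the average of a $[0,1]$-valued function by at most $|c|/\ell$. Apply this to $u$ in the coordinates $\ln t$ and $\ln q$. Averaging (9), (10) and (11) gives
$$
\Gamma\le
\frac{\ln(1/\rho)}{\ell}+\frac{2\ln B}{N}
+\frac{-\ln(1-\varepsilon)}{\varepsilon\,\ell}
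+\frac8{\ell\ln H}+\frac2B+\frac\kappa{\ln B}.
$$
Let $N\to\infty$, then $B\to\infty$, then $\varepsilon\to0$. This proves (5) and completes the proof of Theorem 2. ∎

## 5. An infinite gap

*Proof of Theorem 3.* Lemma 5 with $G=\delta_1$ and $G'=\delta_z$ gives $\mathsf T_1(\mathcal D_n)\le q$ for every $q\in(0,1)$. So $\mathsf T_1(\mathcal D_n)=0$.

For the other bound, we fine a buyer whose report is contradicted by the hidden sample, a device also used in [TTW26b]. Fix $\varepsilon\in(0,1)$.

> **List mechanism.** A participating buyer submits a bid and a list $\ell_1,\dots,\ell_n\ge1$. The seller draws $j$ uniformly and sells at price $(1-\varepsilon)\ell_j$ if the bid is at least this price. If the sample $s$ is not on the list, the buyer also pays $ns^2/\varepsilon$.

Bidding $v$ never hurts the buyer, and neither does replacing an entry outside the support of $F$ by $1$. This leaves finitely many candidate messages, so best responses exist.

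Let $z$ be a monopoly price, so that $zS(z)\ge1$. Let $z'$ be the smallest atom in $[z,\infty)$ with mass at least $\varepsilon S(z)/n$. Such an atom exists, and $S(z')\ge(1-\varepsilon)S(z)$.

A type $v\ge z'$ gets positive utility by listing the whole support, so she participates. There are two cases.

- If her list omits $z'$, her expected fine is at least $S(z)(z')^2\ge z'$.
- If her list contains $z'$, every optimal bid accepts the price $(1-\varepsilon)z'<v$. She then pays at least $(1-\varepsilon)z'/n$ in expectation.

The revenue is thus at least $(1-\varepsilon)z'S(z')/n\ge(1-\varepsilon)^2\,\mathrm{OPT}/n$. Let $\varepsilon\to0$. ∎

## 6. Bounded support

This section proves Theorem 4. Write $L=\ln H$. In Sections 6.1 and 6.2, $k$ is fixed and $H$ is large.

### 6.1 Part (a) and the lower bound in (b)

A random price with distribution function $(1+\ln z)/(1+L)$ on $[1,H]$ collects $v/(1+L)$ from type $v$ [HR14]. So $\mathsf T_k\ge1/(1+L)$.

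Conversely, suppose a truthful mechanism guarantees $\Gamma$. Apply (1) with $G=\delta_1$, $G'=\delta_z$, $q=L^{-2}$ and $z\in[L^4,H]$. This gives
$$
\Gamma\le\frac{P_G(z)}{z}+\frac{k+1}{L^2}.
$$
By (F1), $P_G(z)/z^2$ is the derivative of the $[0,1]$-valued function $U(z)/z$, so its integral is at most $1$. Averaging uniformly over $\ln z$ yields
$$
\Gamma\le\frac1{L-4\ln L}+\frac{k+1}{L^2}.
$$
This proves (a).

For the lower bound in (b), use the deductible lottery with $K=1+L$, $\eta=1/K$ and $\omega=0.8$. Then $\Lambda=(1+o(1))L$. For $F\in\mathcal B_H$,
$$
\mu=1+\int_1^HS(y)\,dy\le K\,\mathrm{OPT}.
$$
So every monopoly price is at least $\mu/K$. All values are at most $H\mu$, and the types below $\mu/K$ contribute at most $\mu/K$ to the mean. Part 1 of Lemma 7 therefore gives
$$
\Lambda\,\mathrm{Rev}(F)\ge(1-1/K)\,\mu .
$$
This suffices if $\mu\ge1.8\,\mathrm{OPT}$.

Otherwise $\lambda\le0.8+1.8\eta$. Since $\ln(1+1/0.8)=\ln2.25>0.8$, part 2 of Lemma 7 applies for large $H$. It gives
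$$
\Lambda\,\mathrm{Rev}(F)\ge(1-1/K)\,\mu+0.8\,\mathrm{OPT}\ge(1.8-o(1))\,\mathrm{OPT}. \qquad ∎
$$

### 6.2 The upper bound in (b)

Suppose a mechanism guarantees $\Gamma>0$ on $\mathcal B_H$, and that either its payments are nonnegative or $k=1$.

For $t\in[L\sqrt H,H]$, let $F_t$ have density $2H/v^3$ on $[t,H]$ and its remaining mass at $1$. The mass on $[t,H]$ is at most
$$
q_t:=H/t^2\le L^{-2}.
$$
Put $W_t(v)=U_{F_t}(v)/v$ and $w(t)=W_t(t)$. The next lemma says that deleting rare sample values can hardly hurt the buyer.

**Lemma 8.** For $L\sqrt H\le t\le v\le H$,
$$
W_t(v)\le w(v)+3kq_t
\qquad\text{and}\qquad
0\le w(t)\le1+3L^{-2}.
$$

*Proof.* Let $m$ be a best response of type $v$ under $F_t$. The distribution $F_v$ arises from $F_t$ by moving mass at most $q_t$ from $[t,v)$ to the point $1$. For the first inequality, it suffices to show that this move lowers the utility of $m$ by at most $3kq_tv$.

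*Case 1: nonnegative payments.* The allocation probability of $m$ drops by at most $kq_t$. As measures, $F_v\le(1-q_t)^{-1}F_t$. So the expected payment, which was at most $v$, grows by a factor of at most $(1-q_t)^{-k}\le1+2kq_t$. The total loss is at most $3kq_tv$. Also $0\le w\le1$ in this case.

*Case 2: one sample with rebates.* For $s\in[1,H]$, the revenue under $\delta_s$ is nonnegative, so type $s$ has utility at most $s$ under that belief. She could send any message $m'$. Hence
$$
p(m',s)\ge-s\qquad\text{for all }m'\text{ and all }s\in[1,H]. \tag{12}
$$
Thus $g(s):=v\,x(m,s)-p(m,s)$ satisfies $g(s)\le v+s$. Since $\int_{[t,H]}s\,dF_t\le2tq_t$,
$$
0\le\int g\,dF_t\le F_t(\{1\})\,g(1)+3vq_t .
$$
As $q_t\le1/4$, this implies $g(1)\ge-v$. On $[t,v)$ we have $g\le2v$. So moving the mass lowers the expectation of $g$ by at most $3vq_t$.

Finally, opting out gives $w(t)\ge0$, and (12) gives
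$$
w(t)\le1+\frac{\mathbb E_{F_t}[s]}{t}\le1+\frac1t+2q_t\le1+3q_t. \qquad ∎
$$

Let $Z$ satisfy $\Pr[Z>y]=1/y$ for $y\ge1$, so that $\mathbb E\ln Z=1$. Type $1$ pays at most $1$. By (F1),
$$
\mathrm{Rev}(F_t)\le1+\int_t^Hv^2\,W_t'(v)\,\frac{2H}{v^3}\,dv
=1+\frac{2H}t\Big(\mathbb E\,W_t\big(\min(tZ,H)\big)-W_t(t)\Big).
$$
Posting the price $t$ shows that $\mathrm{OPT}(F_t)\ge\frac Ht(1-t^2/H^2)$. Set $w(v)=w(H)$ for $v>H$. Multiplying the guarantee by $t/H$ and applying Lemma 8 gives
$$
\Gamma\Big(1-\frac{t^2}{H^2}\Big)\le\frac tH+2\big(\mathbb E\,w(tZ)-w(t)\big)+\frac{6kH}{t^2}.
$$

Integrate against $dt/t$ over $[L\sqrt H,\,H/L]$. For fixed $Z$, the integral of $w(tZ)-w(t)$ telescopes and is at most $(1+3L^{-2})\ln Z$. Therefore
$$
\Gamma\,(1-L^{-2})\Big(\frac L2-2\ln L\Big)\le\frac1L+2(1+3L^{-2})+\frac{3k}{L^2}.
$$
So $\Gamma\le(4+o(1))/L$, which completes the proof of (b). ∎

### 6.3 Part (c): two samples with rebates

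With two samples, the seller can charge an unbiased estimate of the squared error of a forecast. A correct forecast then costs nothing in expectation, however large the stakes. Such losses come from multi-observation elicitation [CFMW17]. We use one as a side bet in the style of [CM88], and select the price with the exponential mechanism [MT07].

Fix $\varepsilon\in(0,1/4)$. Let $z_j=(1-\varepsilon)^{-j}$, for $j=0,\dots,J-1$, be all the numbers of this form in $[1,H]$. Define
$$
Y(s)=\big(z_j\mathbf 1\{s\ge z_j\}\big)_{j},
\qquad
\tau=\frac\varepsilon J,
\qquad
\sigma_j(f)=\frac{e^{f_j/\tau}}{\sum_ie^{f_i/\tau}},
\qquad
C=\frac{4H}{(\varepsilon\tau)^2}.
$$

> **Two-sample mechanism.** A participating buyer submits a bid and a forecast $f\in[0,H]^J$. The seller draws $j$ with probability $\sigma_j(f)$ and sells at price $(1-\varepsilon)z_j$ if the bid is at least this price. The buyer also pays the signed amount $C\,\langle f-Y(s_1),\,f-Y(s_2)\rangle$.

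Let $R=\mathbb E\,Y(s)$, so that $R_j=z_jS(z_j)$. By independence, the side bet has expectation $C\|f-R\|_2^2\ge0$.

For every $f$, bidding $v$ is optimal, and every optimal bid accepts all prices strictly below $v$. An optimal forecast exists by compactness.

Consider a type $v\in[1,H]$. The forecast $f=R$ gives her positive utility, because $v>(1-\varepsilon)z_0$. So she participates, and her forecast satisfies $C\|f-R\|_2^2\le H$. Hence $\|f-R\|_\infty\le\varepsilon\tau/2$, which implies
$$
\sigma_j(f)\ge e^{-\varepsilon}\sigma_j(R)\ge(1-\varepsilon)\,\sigma_j(R)\qquad\text{for all }j.
$$
Her expected payment is therefore at least $(1-\varepsilon)^2\sum_j\sigma_j(R)\,z_j\mathbf 1\{v\ge z_j\}$. Averaging over $v$,
$$
\mathrm{Rev}(F)\ge(1-\varepsilon)^2\sum_j\sigma_j(R)R_j .
$$

The entropy of $\sigma(R)$ is at most $\ln J$, so
$$
\sum_j\sigma_j(R)R_j
=\tau\ln\sum_je^{R_j/\tau}+\tau\sum_j\sigma_j(R)\ln\sigma_j(R)
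\ \ge\ \max_jR_j-\varepsilon .
$$
Rounding a monopoly price down to the grid shows that $\max_jR_j\ge(1-\varepsilon)\mathrm{OPT}$. Since $\mathrm{OPT}\ge1$, we obtain $\mathrm{Rev}(F)\ge(1-4\varepsilon)\,\mathrm{OPT}(F)$.

By (F2), no mechanism earns more than $\mathrm{OPT}(F)$. Letting $\varepsilon\to0$ gives $\mathsf A_2^\pm(\mathcal B_H)=1$. ∎

## 7. Limitations and open questions

We have not determined the leading constant of $\mathsf A_1$ on $\mathcal V_H$ or $\mathcal B_H$. On $\mathcal B_H$ it lies between $1.8$ and $4$. The exact one-sample optima for regular and MHR distributions also remain open.

Like the mechanisms of [FHL21, TTW26a], ours assume a risk-neutral buyer and are individually rational only in expectation over the samples. The two-sample mechanism uses very large side bets. It would be interesting to know the best guarantee under a given cap on rebates.
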